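# Linear Convergence of SONATA: A Short Proof via One Comparison Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** SONATA is a gradient-tracking method in which each agent of a network minimizes a surrogate of the global objective. Sun, Daneshmand and Scutari proved that it converges linearly on strongly convex, composite, constrained problems. We give a short, self-contained proof of their theorem. The hypotheses are the same, the range of step-sizes contains theirs, and the rate is at least as good. The proof compares each local solution with one point on the segment from the current iterate to the optimum. This contracts the optimality gap and leaves a negative term that absorbs the network errors in a single telescoping sum. The same argument covers time-varying digraphs. It also reduces the network-dependent term of the complexity from quadratic to linear in the condition number.

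**Keywords:** distributed optimization, gradient tracking, linear rate, statistical similarity, surrogate functions.

## 1. Introduction

Consider $m\ge2$ agents who cooperate over a network to solve

$$
\min_{x\in\mathcal K}\ U(x)\triangleq F(x)+G(x),\qquad F\triangleq\frac1m\sum_{i=1}^m f_i. \tag{P}
$$

The loss $f_i$ is private to agent $i$. The average $F$ is $\mu$-strongly convex and $L$-smooth, $G$ is convex, and $\mathcal K$ is closed and convex.

The main theorem of Sun, Daneshmand and Scutari [1, Theorems 3.9–3.10] states that SONATA solves (P) at an explicit linear rate, for a general class of surrogates. On well-connected networks the iteration count is proportional to $\kappa_g\triangleq L/\mu$ if the agents linearize their losses. It is proportional to $1+\beta/\mu$ if they keep them whole, where $\beta$ measures how much the local Hessians differ.

The proof in [1] uses the optimality of the local solution three times: for descent, for a lower bound on the local step in terms of the optimality gap, and for an upper bound on that step. These estimates enter a small-gain system of four inequalities, and four auxiliary parameters are then tuned to extract the rate. Our goal is to obtain the whole theorem without either bound on the step, and without the tuning.

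### 1.1. Major contributions

1. **A short proof.** We use the optimality of the local solution once (Proposition 3.1). Together with the standard consensus estimates, one weighted sum then gives the explicit rate (Theorem 3.4). Sec. 3.3.1 checks that this contains the theorem of [1], constants included.

2. **A better complexity.** Our network condition on the step-size does not involve $\mu$. This removes a square from the bounds of [1]; see Table 1.

3. **One argument for all network models.** The last step is a lemma on scalar sequences. It applies unchanged to time-varying digraphs (Theorem 4.3) and to Chebyshev-accelerated mixing (Proposition 3.6).

| Surrogate | [1, Corollaries 3.12–3.14] | Corollary 3.5 |
|---|---|---|
| linearization | $\kappa_g+\big(\kappa_g+\frac\beta\mu\big)^2\frac{\rho}{(1-\rho)^2}$ | $\kappa_g+\big(\kappa_g+\frac\beta\mu\big)\frac{\rho}{(1-\rho)^2}$ |
| local $f_i$ | $1+\frac\beta\mu+\big(\kappa_g+\frac\beta\mu\big)^2\frac{\rho}{(1-\rho)^2}$ | $1+\frac\beta\mu+\big(\kappa_g+\frac\beta\mu\big)\frac{\rho}{(1-\rho)^2}$ |

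*Table 1. Iterations to accuracy $\epsilon$ on undirected graphs, up to a factor $\mathcal O(\log(1/\epsilon))$. The connectivity $\rho$ is defined in Sec. 3.1.*

### 1.2. Related works

**i) Analyses of SONATA.** The algorithm originates in [2, 3]. The closest later proofs are those of Tian et al. [4, Lemma 10] and Cao, Chen and Scutari [5]. They use Lyapunov functions and treat the two surrogates of Table 1 on static undirected graphs. Chen, Cao and Scutari [6], also on undirected graphs, first prove asymptotic convergence and then derive rates from the Kurdyka–Łojasiewicz property. These results do not cover the general surrogates and networks of [1].

**ii) Centralized surrogate methods.** Comparing a model minimizer with a point on the segment to the optimum is Nesterov's technique [7]. Mairal [8] applied it to surrogates, and our inequalities (4) and (6) are versions of his Lemma 2.1. What we add is to retain both squared distances to the comparison point, so that together they control the local step.

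**iii) Network estimates.** Proposition 3.2 is standard. It is essentially [1, Lemma 3.3 and Proposition 3.5], and we reprove it. We also follow [1] in summing the agents' optimality gaps and applying Jensen's inequality to the mixing step. Absorbing summed network errors into summed squared steps appears in [3, 9]. Exponentially weighted sequence norms are classical in control [10] and were used for gradient tracking, in supremum form, in [11]. Sec. 4 uses Doeblin's minorization argument and the norm construction of Rota and Strang [12]. Alghunaim [13] likewise turns contraction over a time window into one-step contraction.

### 1.3. Paper organization

Sec. 2 lists the assumptions. Sec. 3 treats undirected graphs, and the entire proof of the main theorem is in Sec. 3.2. Sec. 4 treats time-varying digraphs. Chebyshev mixing is analyzed in Appendix A.

## 2. Problem & Network Setting

All assumptions are those of [1] and carry the same letters.

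### 2.1. Assumptions on Problem (P)

**Assumption A.** The set $\mathcal K\subseteq\mathbb R^n$ is nonempty, closed and convex, and $G:\mathcal K\to\mathbb R$ is convex. Each $f_i$ is convex and twice differentiable on an open set containing $\mathcal K$. On $\mathcal K$ we have $\mu I\preceq\nabla^2F\preceq LI$, with $\mu>0$.

Let $L_{\rm mx}\ge\mu$ satisfy $\nabla^2f_i\preceq L_{\rm mx}I$ on $\mathcal K$ for all $i$. The losses are *$\beta$-related* if $\|\nabla^2f_i-\nabla^2F\|\le\beta$ on $\mathcal K$; one may then take $L_{\rm mx}=L+\beta$.

As in [1], the minimizers of (P) and of the local subproblems are taken to exist, which is automatic if $G$ is lower semicontinuous. We write $x^\star$ for the solution of (P) and $U^\star=U(x^\star)$.

### 2.2. Network setting

**Assumption B.** The graph is fixed, undirected and connected.

**Assumption B′.** The digraph at time $\nu$ has edge set $\mathcal E^\nu$. For some integer $B\ge1$, each union $\bigcup_{t=kB}^{(k+1)B-1}\mathcal E^t$, $k\ge0$, is strongly connected.

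## 3. The SONATA algorithm over undirected graphs

We stack local vectors $v_1,\dots,v_m$ as the rows of a matrix $\mathbf v$, with Frobenius norm $\|\mathbf v\|$ and average $\bar v$. For $a\in\mathbb R^n$, the stack $\mathbf v-a$ has rows $v_i-a$.

Let $g_i^\nu\triangleq\nabla f_i(x_i^\nu)$. Given $x_i^0\in\mathcal K$, $y_i^0=g_i^0$ and a step-size $\alpha\in(0,1]$, SONATA iterates

$$
\hat x_i^\nu=\operatorname*{argmin}_{u\in\mathcal K}\ \tilde f_i(u;x_i^\nu)+(y_i^\nu-g_i^\nu)^\top(u-x_i^\nu)+G(u),\qquad d_i^\nu=\hat x_i^\nu-x_i^\nu, \tag{1a}
$$

$$
\mathbf x^{\nu+1}=W(\mathbf x^\nu+\alpha\mathbf d^\nu),\qquad 
\mathbf y^{\nu+1}=W(\mathbf y^\nu+\mathbf g^{\nu+1}-\mathbf g^\nu). \tag{1b}
$$

**Assumption C.** Each surrogate $\tilde f_i$ is $C^2$. For every $x\in\mathcal K$, the function $\tilde f_i(\cdot\,;x)$ is $\tilde\mu$-strongly convex on $\mathcal K$, with $\tilde\mu>0$, has a Lipschitz gradient there, and satisfies $\nabla\tilde f_i(x;x)=\nabla f_i(x)$.

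The quality of the surrogates is measured by constants $D^\ell\in\mathbb R$ and $D\ge0$ such that

$$
D^\ell I\preceq\nabla^2\tilde f_i(u;x)-\nabla^2F(u)\preceq DI\qquad\text{for all }i\text{ and all }u,x\in\mathcal K. \tag{2}
$$

In the notation of [1], take $\tilde\mu=\tilde\mu_{\rm mn}$, $D^\ell=D^\ell_{\rm mn}$ and $D=D_{\rm mx}$. The constant $D^\ell$ may be negative.

**Assumption D.** The matrix $W$ is doubly stochastic. Its entries are positive on the diagonal and on the edges of the graph, and zero elsewhere.

### 3.1. Intermediate definitions

Let $W_\infty\triangleq\frac1m\mathbf 1\mathbf 1^\top$. Assumptions B and D give $\|W\|_2=1$ and $\rho\triangleq\|W-W_\infty\|_2<1$. Each $x_i^\nu$ is a convex combination of feasible points, so it lies in $\mathcal K$. Averaging (1b) shows that $\bar y^\nu=\bar g^\nu$ for all $\nu$.

The tracking error of agent $i$ is $\delta_i^\nu\triangleq\nabla F(x_i^\nu)-y_i^\nu$. We use the sequences

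$$
p_\nu=\sum_i\big(U(x_i^\nu)-U^\star\big),\quad S_\nu=\|\mathbf d^\nu\|,\quad E_\nu=\|\boldsymbol\delta^\nu\|,\quad X_\nu=\|\mathbf x^\nu-\bar x^\nu\|,\quad Y_\nu=\|\mathbf y^\nu-\bar y^\nu\|,
$$

and the constant

$$
\theta\triangleq\frac{\mu}{\mu+D+\tilde\mu/2}\in(0,1).
$$

### 3.2. Linear convergence rate

The proof has three steps. **Step 1** shows that $p_\nu$ contracts, up to a positive multiple of $E_\nu^2$ and a negative multiple of $S_\nu^2$. **Step 2** shows that $E_\nu$ is driven only by the steps $S_\nu$. **Step 3** sums over time, so that the negative term absorbs the positive one. Assumptions A–D are in force throughout.

#### 3.2.1. Step 1: the local inequality

**Proposition 3.1.** *If $\alpha\in(0,1]$ and $\alpha(\tilde\mu-D^\ell)\le\tilde\mu$, then*

$$
U(x_i^\nu+\alpha d_i^\nu)-U^\star\le(1-\alpha\theta)\big(U(x_i^\nu)-U^\star\big)+\frac{\alpha}{\tilde\mu}\|\delta_i^\nu\|^2-\frac{\alpha\tilde\mu}{8}\|d_i^\nu\|^2. \tag{3}
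$$

*Proof.* Drop the indices from $x_i^\nu,\hat x_i^\nu,d_i^\nu,\delta_i^\nu$. Let $Q$ be the model that the agent would minimize if it knew $\nabla F(x)$:

$$
Q(u)\triangleq F(x)+\tilde f_i(u;x)-\tilde f_i(x;x)+\big(\nabla F(x)-\nabla f_i(x)\big)^\top(u-x)+G(u).
$$

Then $Q$ is $\tilde\mu$-strongly convex, and $\hat x$ minimizes $Q(u)-\delta^\top u$ over $\mathcal K$. The function $G$ cancels in $Q-U$, and this difference has zero value and zero gradient at $x$. By (2) and Taylor's theorem,

$$
\tfrac{D^\ell}{2}\|u-x\|^2\le Q(u)-U(u)\le\tfrac D2\|u-x\|^2\qquad(u\in\mathcal K). \tag{4}
$$

The lower bound in (4) and the strong convexity of $Q$ give

$$
U(x+\alpha d)\le(1-\alpha)U(x)+\alpha Q(\hat x)-\tfrac\alpha2\big[(1-\alpha)\tilde\mu+\alpha D^\ell\big]\|d\|^2, \tag{5}
$$

and the bracket is nonnegative by hypothesis.

Now take the comparison point $u\triangleq x+\theta(x^\star-x)$. The minimality of $\hat x$ and Young's inequality give

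$$
Q(\hat x)\le Q(u)+\delta^\top(\hat x-u)-\tfrac{\tilde\mu}2\|\hat x-u\|^2\le Q(u)+\tfrac1{\tilde\mu}\|\delta\|^2-\tfrac{\tilde\mu}4\|\hat x-u\|^2. \tag{6}
$$

By strong convexity, $U(u)\le(1-\theta)U(x)+\theta U^\star-\frac{\mu(1-\theta)}{2\theta}\|u-x\|^2$. Since $\mu(1-\theta)/\theta=D+\tilde\mu/2$, the upper bound in (4) yields

$$
Q(u)\le(1-\theta)U(x)+\theta U^\star-\tfrac{\tilde\mu}4\|u-x\|^2. \tag{7}
$$

Chain (5), (6) and (7), and use $\|\hat x-u\|^2+\|u-x\|^2\ge\frac12\|d\|^2$. ∎

Since $U$ is convex and $W$ is doubly stochastic, mixing does not increase the sum of the agents' objective values. Summing (3) over $i$ therefore gives

$$
p_{\nu+1}\le(1-\alpha\theta)\,p_\nu+\frac\alpha{\tilde\mu}\Big(E_\nu^2-\frac{\tilde\mu^2}8S_\nu^2\Big). \tag{8}
$$

#### 3.2.2. Step 2: the network errors are driven by the steps

**Proposition 3.2.** *With $\Lambda=L_{\rm mx}$,*

$$
X_{\nu+1}\le\rho(X_\nu+\alpha S_\nu),\qquad Y_{\nu+1}\le\rho\big(Y_\nu+\Lambda(2X_\nu+\alpha S_\nu)\big),\qquad E_\nu\le2\Lambda X_\nu+Y_\nu. \tag{9}
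$$

*Proof.* Subtracting averages in (1b) gives

$$
\begin{aligned}
\mathbf x^{\nu+1}-\bar x^{\nu+1}&=(W-W_\infty)(\mathbf x^\nu-\bar x^\nu+\alpha\mathbf d^\nu),\\
\mathbf y^{\nu+1}-\bar y^{\nu+1}&=(W-W_\infty)(\mathbf y^\nu-\bar y^\nu+\mathbf g^{\nu+1}-\mathbf g^\nu).
\end{aligned}
$$

Moreover, $\mathbf x^{\nu+1}-\mathbf x^\nu=(W-I)(\mathbf x^\nu-\bar x^\nu)+\alpha W\mathbf d^\nu$ has norm at most $2X_\nu+\alpha S_\nu$. As each $\nabla f_i$ is $L_{\rm mx}$-Lipschitz, the first two bounds follow.

Since $\bar y^\nu=\bar g^\nu$, for any $a\in\mathcal K$ we have

$$
\delta_i^\nu=\big[\nabla F(x_i^\nu)-\nabla F(a)\big]+\frac1m\sum_j\big[\nabla f_j(a)-\nabla f_j(x_j^\nu)\big]+\big[\bar y^\nu-y_i^\nu\big]. \tag{10}
$$

Stacked over $i$, each of the first two terms has norm at most $L_{\rm mx}\|\mathbf x^\nu-a\|$. Take $a=\bar x^\nu$. ∎

#### 3.2.3. Step 3: summing over time

**Lemma 3.3.** *Let $\alpha\in(0,1]$, $\theta\in(0,1)$, $\rho\in[0,1)$ and $\tilde\mu,\Lambda>0$. Let $p,S,E,X,Y$ be any nonnegative sequences satisfying (8) and (9). If*

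$$
z\triangleq\max\Big\{1-\alpha\theta,\ \Big(\rho+3\sqrt{\alpha\rho\Lambda/\tilde\mu}\Big)^2\Big\}<1,
$$

*then $p_\nu=\mathcal O(z^\nu)$.*

*Proof.* Note that $\sqrt z>\rho$, and set $h\triangleq\rho/(\sqrt z-\rho)$. Fix $K$ and define the norm $[a]\triangleq\big(\sum_{\nu=0}^Kz^{-\nu}a_\nu^2\big)^{1/2}$.

If nonnegative sequences satisfy $a_{\nu+1}\le\rho(a_\nu+b_\nu)$, the triangle inequality gives $[a]\le a_0+\frac\rho{\sqrt z}([a]+[b])$. Equivalently,

$$
[a]\le(1+h)a_0+h[b].
$$

Apply this to $X$ and then to $Y$. The last bound in (9) becomes

$$
[E]\le C+\alpha\Lambda h(2h+3)[S],\qquad C\triangleq2\Lambda(1+h)^2X_0+(1+h)Y_0.
$$

By the definition of $z$,

$$
\alpha\Lambda h(2h+3)=\frac{\alpha\Lambda\rho\,(3\sqrt z-\rho)}{(\sqrt z-\rho)^2}\le\frac{3\alpha\Lambda\rho}{(\sqrt z-\rho)^2}\le\frac{\tilde\mu}3.
$$

Since $(s+t)^2\le9s^2+\frac98t^2$, it follows that $[E]^2\le9C^2+\frac{\tilde\mu^2}8[S]^2$.

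Finally, bound $1-\alpha\theta$ by $z$ in (8), multiply by $z^{-\nu}$, and sum over $\nu=0,\dots,K$:

$$
z^{-K}p_{K+1}\le zp_0+\frac\alpha{\tilde\mu}\Big([E]^2-\frac{\tilde\mu^2}8[S]^2\Big)\le zp_0+\frac{9\alpha C^2}{\tilde\mu}.
$$

The right-hand side does not depend on $K$. ∎

Applying the lemma with $\Lambda=L_{\rm mx}$ proves the main theorem.

**Theorem 3.4.** *Under Assumptions A–D, let $A\triangleq9\rho L_{\rm mx}/\tilde\mu$. Suppose that*

$$
0<\alpha\le1,\qquad\alpha(\tilde\mu-D^\ell)\le\tilde\mu,\qquad\alpha A<(1-\rho)^2. \tag{11}
$$

*Then $U(x_i^\nu)-U^\star=\mathcal O(z^\nu)$ for every agent $i$, where*

$$
z=\max\Big\{1-\alpha\theta,\ \big(\rho+\sqrt{\alpha A}\big)^2\Big\}<1. \tag{12}
$$

### 3.3. Discussion

#### 3.3.1. Comparison with the original theorem

Theorem 3.10 of [1] allows $0<\alpha<\min\{(1-\rho)^2/A_{1/2},\ \tilde\mu/(\tilde\mu-D^\ell),\ 1\}$. Its rate, written there as two cases, is $\max\{1-J\alpha,\ (\rho+\sqrt{\alpha A_{1/2}})^2\}$. The constants are

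$$
\frac1J=2+\frac{8D^2}{\mu\tilde\mu},\qquad A_{1/2}^2=L_{\rm mx}^2\rho^2\Big[8\Gamma+\Big(4\Gamma+\frac4{\tilde\mu^2}\Big)(2+8\rho^2)\Big],
$$

$$
\Gamma\triangleq\frac6{\mu^2}\Big(1+\frac{4D^2}{\tilde\mu^2}\Big)\Big(\Big(1+\frac D{\tilde\mu}\Big)^2+\frac{4L_{\rm mx}^2}{\tilde\mu^2}\Big).
$$

It therefore suffices to check $A\le A_{1/2}$ and $\theta\ge J$.

- **The network constant.** Since $\Gamma\ge24L_{\rm mx}^2/(\mu\tilde\mu)^2$, the term $8\Gamma$ alone gives $A_{1/2}\ge(L_{\rm mx}/\mu)A\ge A$.

- **The optimization constant.** Our proof uses $\mu$ only as a strong convexity modulus of $F$ on $\mathcal K$. By Assumption C and (2), $\mu'\triangleq\max\{\mu,\tilde\mu-D\}$ is also such a modulus, so we may define $\theta$ with $\mu'$. Then $2D\le\tilde\mu/2+2D^2/\tilde\mu$ gives

$$
\frac1\theta=1+\frac{D+\tilde\mu/2}{\mu'}\le1+\frac{\tilde\mu-D+2D^2/\tilde\mu}{\mu'}\le2+\frac{2D^2}{\mu\tilde\mu}\le\frac1J.
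$$

The qualitative statement [1, Theorem 3.9] uses a slightly different threshold $\alpha_1$ in place of $(1-\rho)^2/A_{1/2}$. It is covered too: its definition and $(1-\rho)^2+2\rho^2\ge2/3$ give

$$
\alpha_1^{-2}\ge8\Gamma L_{\rm mx}^2\rho^2\,\frac{(1-\rho)^2+2\rho^2}{(1-\rho)^4}\ge\frac{A^2}{(1-\rho)^4}.
$$

#### 3.3.2. Complexity for the two standard surrogates

- **Linearization:** $\tilde f_i(u;x)=\nabla f_i(x)^\top(u-x)+\frac L2\|u-x\|^2$. Here $\tilde\mu=L$ and $D=L-\mu$.
- **Local $f_i$**, for $\beta$-related losses: $\tilde f_i(u;x)=f_i(u)+\frac\beta2\|u-x\|^2$. Here $\tilde\mu=\max\{\mu,\beta\}$ and $D=2\beta$.

In both cases $D^\ell=0$, $D\le2\tilde\mu$ and $\mu\le\tilde\mu$. Hence $1/\theta\le7\tilde\mu/(2\mu)$.

**Corollary 3.5.** *With either surrogate and $\alpha=\min\{1,(1-\rho)^2/(4A)\}$, SONATA reaches $U(x_i^\nu)-U^\star\le\epsilon$ for all $i$ within*

$$
\mathcal O\left(\Big(\frac{\tilde\mu}\mu+\frac{L_{\rm mx}}\mu\,\frac\rho{(1-\rho)^2}\Big)\log\frac1\epsilon\right)
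$$

*iterations.*

*Proof.* This step-size satisfies (11), and $(\rho+\sqrt{\alpha A})^2\le(1+\rho)/2$. Therefore

$$
\frac1{1-z}\le\max\Big\{\frac1{\alpha\theta},\frac2{1-\rho}\Big\}\le\frac72\,\frac{\tilde\mu}\mu+126\,\frac{L_{\rm mx}}\mu\,\frac\rho{(1-\rho)^2}.\qquad∎
$$

Taking $L_{\rm mx}=L+\beta$ gives Table 1.

The star-network version of SONATA corresponds to $W=W_\infty$, a common starting point $x^0$, and $y_i^0=\nabla F(x^0)$. Our proof needs only $\bar y^0=\bar g^0$, so it applies with $\rho=0$ and $\alpha=1$. This recovers the complexities of [1, Corollary 3.11], though not the specialized contraction factor derived separately there.

#### 3.3.3. Multiple communication rounds

Let $W_0$ satisfy Assumption D, with connectivity $\rho_0>0$. Our proof does not use the sparsity pattern of $W$, so it applies to $W=W_0^k$. With $k=\mathcal O\big((1-\rho_0)^{-1}\log(2+L_{\rm mx}/\tilde\mu)\big)$, the first term in Corollary 3.5 dominates.

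For symmetric $W_0$, one can instead use $W=T_k(W_0/\rho_0)/T_k(1/\rho_0)$, where $T_k$ is the Chebyshev polynomial [1, 14]. Then

$$
\rho\le\frac1{T_k(1/\rho_0)}\le2\big(1+\sqrt{1-\rho_0}\big)^{-k}. \tag{13}
$$

This matrix can have negative entries. For example, on a long ring with weights $1/3$, its diagonal is negative for $k=2$. Feasibility and Jensen's inequality, used both in [1] and in (8), may then fail. It is enough to project after mixing and to measure the objective at the local solutions. The projection is void when $\mathcal K=\mathbb R^n$.

**Proposition 3.6.** *Let $W$ be a real matrix with unit row and column sums and with $\rho\le\tilde\mu/(25(L_{\rm mx}+\tilde\mu))$. Run (1a)–(1b) with either surrogate of Sec. 3.3.2 and $\alpha=1$, projecting each $x_i^{\nu+1}$ onto $\mathcal K$ before evaluating $g_i^{\nu+1}$. Then $U(\hat x_i^\nu)-U^\star$ and $\|x_i^\nu-x^\star\|^2$ are $\mathcal O\big((1-\theta/2)^\nu\big)$.*

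*Proof.* See Appendix A. ∎

By (13), accuracy $\epsilon$ thus costs $\mathcal O\big(\frac{\tilde\mu}\mu\log\frac1\epsilon\big)$ iterations and

$$
\mathcal O\left(\frac{\tilde\mu/\mu}{\sqrt{1-\rho_0}}\,\log\Big(2+\frac{L_{\rm mx}}{\tilde\mu}\Big)\log\frac1\epsilon\right)
$$

communication rounds, where $\tilde\mu/\mu$ is $\kappa_g$ or $\max\{1,\beta/\mu\}$. These are the orders announced in the abstract of [1].

## 4. The SONATA algorithm over directed time-varying graphs

We now replace Assumptions B and D by B′ and the following.

**Assumption E.** Each matrix $C^\nu$ is column stochastic. For some $c_\ell>0$, its entries satisfy $c_{ij}^\nu\ge c_\ell$ if $i=j$ or $(j,i)\in\mathcal E^\nu$, and $c_{ij}^\nu=0$ otherwise.

Let $\phi^0=\mathbf 1$, $\phi^{\nu+1}=C^\nu\phi^\nu$, $\Phi^\nu=\operatorname{diag}(\phi^\nu)$ and $W^\nu=(\Phi^{\nu+1})^{-1}C^\nu\Phi^\nu$. The push-sum form of SONATA [1, Algorithm 3] keeps (1a) and replaces (1b) by

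$$
\mathbf x^{\nu+1}=W^\nu(\mathbf x^\nu+\alpha\mathbf d^\nu),\qquad\mathbf y^{\nu+1}=W^\nu\big(\mathbf y^\nu+(\Phi^\nu)^{-1}(\mathbf g^{\nu+1}-\mathbf g^\nu)\big). \tag{14}
$$

Note that $\sum_i\phi_i^\nu=m$. In this section $\bar x^\nu$ and $\bar y^\nu$ denote averages with weights $\phi_i^\nu/m$. By (14), we still have $\bar y^\nu=\frac1m\sum_ig_i^\nu$. Define

$$
\|\mathbf v\|_\nu^2\triangleq\sum_i\phi_i^\nu\|v_i\|^2,\qquad|\mathbf v|_\nu\triangleq\min_a\|\mathbf v-a\|_\nu,
$$

where the minimum is attained at the weighted average. Finally, set

$$
T\triangleq mB,\qquad\eta\triangleq c_\ell^T,\qquad\rho\triangleq(1-\eta)^{1/T}. \tag{15}
$$

Some column of some $C^\nu$ has two nonzero entries, so $\eta\le c_\ell\le1/2$.

### 4.1. Linear convergence rate

We verify (8) and (9) in weighted norms and apply Lemma 3.3 again.

#### 4.1.1. Step 1: the optimality gap

Let $R$ be a nonnegative matrix with $R\mathbf 1=\mathbf 1$ and $(\phi^k)^\top R=(\phi^t)^\top$. For every convex $\psi$, Jensen's inequality gives

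$$
\sum_i\phi_i^k\,\psi\big((R\mathbf v)_i\big)\le\sum_j\phi_j^t\,\psi(v_j). \tag{16}
$$

In particular, $\|R\mathbf v-a\|_k\le\|\mathbf v-a\|_t$ and $|R\mathbf v|_k\le|\mathbf v|_t$. This applies to $R=W^\nu$ with $(k,t)=(\nu+1,\nu)$.

Proposition 3.1 does not involve the network. Combined with (16) for $\psi=U$, it gives (8) for

$$
p_\nu=\sum_i\phi_i^\nu\big(U(x_i^\nu)-U^\star\big),\qquad S_\nu=\|\mathbf d^\nu\|_\nu,\qquad E_\nu=\|\boldsymbol\delta^\nu\|_\nu.
$$

#### 4.1.2. Step 2: the network errors

**Lemma 4.1.** *We have $\phi_i^\nu\ge\eta$ for all $i$ and $\nu$. Moreover, there are seminorms $N_\nu$ such that*

$$
|\mathbf v|_\nu\le N_\nu(\mathbf v)\le2|\mathbf v|_\nu,\qquad N_{\nu+1}(W^\nu\mathbf v)\le\rho\,N_\nu(\mathbf v).
$$

*Proof.* Any $T$ consecutive times contain $m-1$ complete windows of Assumption B′. The set of nodes reached from a given node never shrinks, and it grows in each window until it contains all nodes. Hence all entries of $P=C^{t+T-1}\cdots C^t$ are positive, and so at least $\eta$. This gives $\phi_i^\nu\ge m\eta$ for $\nu\ge T$. For $\nu<T$ we have $\phi_i^\nu\ge c_\ell^\nu\ge\eta$.

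The product $V=W^{t+T-1}\cdots W^t$ has entries $P_{ij}\phi_j^t/\phi_i^{t+T}\ge\eta\phi_j^t/m$. Thus

$$
V=\tfrac\eta m\mathbf 1(\phi^t)^\top+(1-\eta)R,
$$

where $R$ is as in (16) with $k=t+T$. The first summand maps every stack to one with equal rows, so $|V\mathbf v|_{t+T}\le(1-\eta)|\mathbf v|_t$. Single steps do not increase the seminorm, so for all $k\ge t$,

$$
|W^{k-1}\cdots W^t\mathbf v|_k\le(1-\eta)^{\lfloor(k-t)/T\rfloor}|\mathbf v|_t\le2\rho^{k-t}|\mathbf v|_t.
$$

Take $N_t(\mathbf v)\triangleq\sup_{k\ge t}\rho^{t-k}|W^{k-1}\cdots W^t\mathbf v|_k$, the empty product being the identity. ∎

**Proposition 4.2.** *The bounds (9) hold with $X_\nu=\frac12N_\nu(\mathbf x^\nu)$, $Y_\nu=N_\nu(\mathbf y^\nu)$ and $\Lambda=4L_{\rm mx}/\eta$.*

*Proof.* The first bound follows from (14) and $N_\nu(\mathbf d^\nu)\le2S_\nu$.

For the second, (16) and $|\mathbf x^\nu|_\nu\le2X_\nu$ give

$$
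\sqrt\eta\,\|\mathbf x^{\nu+1}-\mathbf x^\nu\|\le\|\mathbf x^{\nu+1}-\bar x^\nu\|_{\nu+1}+\|\mathbf x^\nu-\bar x^\nu\|_\nu\le4X_\nu+\alpha S_\nu.
$$

The perturbation of $\mathbf y^\nu$ in (14) therefore satisfies

$$
N_\nu\big((\Phi^\nu)^{-1}(\mathbf g^{\nu+1}-\mathbf g^\nu)\big)\le\frac{2L_{\rm mx}}{\sqrt\eta}\|\mathbf x^{\nu+1}-\mathbf x^\nu\|\le\Lambda(2X_\nu+\alpha S_\nu).
$$

For the third, (10) with $a=\bar x^\nu$ gives

$$
E_\nu\le L_{\rm mx}(1+\eta^{-1/2})|\mathbf x^\nu|_\nu+|\mathbf y^\nu|_\nu\le2\Lambda X_\nu+Y_\nu.\qquad∎
$$

Since $U(x_i^\nu)-U^\star\le p_\nu/\eta$, Lemma 3.3 yields the following.

**Theorem 4.3.** *Under Assumptions A, B′, C and E, let $\rho$ be given by (15) and let $A\triangleq36\rho L_{\rm mx}/(\eta\tilde\mu)$. If $\alpha$ satisfies (11), then $U(x_i^\nu)-U^\star=\mathcal O(z^\nu)$ for every agent $i$, with $z$ given by (12).*

### 4.2. Comparison with the original theorem

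Theorem 4.3 contains [1, Theorem 4.5], which asserts linear convergence for small $\alpha$. It also implies the explicit version [1, Theorem III.1]. That result has rate $\max\{1-J\alpha,\ \rho_B+\alpha A_{1/2}\}$ and network condition $\alpha A_{1/2}<1-\rho_B$. Its constants satisfy

$$
\phi_{lb}=c_\ell^{2(m-1)B},\qquad\rho_B^{(m-1)B}=1-\Big(\frac{c_\ell\phi_{lb}}m\Big)^{(m-1)B},\qquad A_{1/2}\ge\frac{\sqrt{128m}\,c_0^2\rho_B^2L_{\rm mx}}{\tilde\mu\,\phi_{lb}(1-\rho_B)},
$$

with $c_0^2\ge4m^2$. The last bound keeps only the $C_2$ term of the constant $A_{3,1/2}$ in [1].

Since $T\le2(m-1)B$, we have $\phi_{lb}\le\eta$ and $\rho_B^T\ge(1-\eta/2)^2\ge\rho^T$. Thus $\rho_B\ge\rho\ge1/2$, and consequently $A\le(1-\rho_B)A_{1/2}$. By the Cauchy–Schwarz inequality,

$$
\big(\rho+\sqrt{\alpha A}\big)^2\le\big(\rho_B+\sqrt{\alpha A}\big)^2\le\rho_B+\frac{\alpha A}{1-\rho_B}\le\rho_B+\alpha A_{1/2}.
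$$

Together with $\theta\ge J$ from Sec. 3.3.1, this shows that every step-size allowed there satisfies (11), and that our rate is no worse.

## Appendix A. Proof of Proposition 3.6

We verify (8) and (9) using the feasible reference points $a^0\triangleq\bar x^0$ and $a^{\nu+1}\triangleq\frac1m\sum_i\hat x_i^\nu$. Keep $S_\nu,E_\nu,Y_\nu$ as in Sec. 3.1, and set

$$
X_\nu=\|\mathbf x^\nu-a^\nu\|,\qquad p_0=m\big(U(a^0)-U^\star\big),\qquad p_{\nu+1}=\sum_i\big(U(\hat x_i^\nu)-U^\star\big).
$$

By convexity, $m(U(a^\nu)-U^\star)\le p_\nu$.

**Network errors.** The matrix $W$ fixes $\mathbf 1$ and contracts $\mathbf 1^\perp$ into itself, so $\|W\|_2=1$. Projection onto $\mathcal K$ does not increase distances to feasible points. Hence

$$
\begin{aligned}
X_{\nu+1}&\le\|(W-W_\infty)(\hat{\mathbf x}^\nu-a^\nu)\|\le\rho(X_\nu+S_\nu),\\
\|\mathbf x^{\nu+1}-\mathbf x^\nu\|&\le\|W(\hat{\mathbf x}^\nu-a^\nu)\|+X_\nu\le2X_\nu+S_\nu.
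\end{aligned}
$$

The update of $\mathbf y^\nu$ is unchanged. So these bounds and (10) with $a=a^\nu$ give (9) for $\Lambda=L_{\rm mx}$.

**Optimality gap.** In the proof of Proposition 3.1, take instead $u=a+\frac\theta2(x^\star-a)$, where $a=a^\nu$. Inequalities (5) and (6) are unaffected. With $\gamma\triangleq D+\tilde\mu/2=\mu(1-\theta)/\theta$, strong convexity gives

$$
U(u)\le\big(1-\tfrac\theta2\big)U(a)+\tfrac\theta2U^\star-\gamma\|u-a\|^2.
$$

Using (4) and $\|u-a\|^2\ge\frac12\|u-x\|^2-\|x-a\|^2$, we obtain in place of (7)

$$
Q(u)\le\big(1-\tfrac\theta2\big)U(a)+\tfrac\theta2U^\star-\tfrac{\tilde\mu}4\|u-x\|^2+\gamma\|x-a\|^2.
$$

Chain this with (5) and (6), sum over the agents, and use $\gamma\le4\tilde\mu$:

$$
p_{\nu+1}\le\big(1-\tfrac\theta2\big)p_\nu+\frac1{\tilde\mu}\Big((E_\nu+2\tilde\mu X_\nu)^2-\frac{\tilde\mu^2}8S_\nu^2\Big).
$$

**Conclusion.** Lemma 3.3 applies with $\theta/2$ in place of $\theta$, with $E_\nu+2\tilde\mu X_\nu$ in place of $E_\nu$, and with $\Lambda=L_{\rm mx}+\tilde\mu$. The hypothesis on $\rho$ gives

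$$
\Big(\rho+3\sqrt{\rho\Lambda/\tilde\mu}\Big)^2\le\Big(\frac1{25}+\frac35\Big)^2<\frac12<1-\frac\theta2.
$$

Hence $p_\nu=\mathcal O\big((1-\theta/2)^\nu\big)$. Finally, $\|\mathbf x^{\nu+1}-x^\star\|^2\le\|\hat{\mathbf x}^\nu-x^\star\|^2\le2p_{\nu+1}/\mu$. ∎
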